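\documentclass[prb,preprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{How many clocks can tell gravity from acceleration?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Equivalence Principle (EP) allows one to trade a gravitational field for an acceleration, to lowest order in the size of the laboratory. When can this be done exactly? We consider clocks at rest in an arbitrary static spacetime which record the times, frequencies and directions of the light they exchange. We ask whether observers moving in any way whatever in Minkowski space can obtain the same record. Unless all clocks lie on one light ray, such observers must be at rest in a Rindler or an inertial frame, and this gives an explicit necessary and sufficient criterion. Two clocks can always be simulated. All small triples can be simulated if and only if spacetime is locally flat or de Sitter, and all small quadruples if and only if it is flat. Three clocks on one ray can be simulated if and only if a mean of the tidal curvature is not negative. This fails for any three clocks above one another in a uniform field. It holds for any three radial clocks in the Schwarzschild field, whereas four equally spaced ones can never be simulated. No weak field approximation is used.
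\end{abstract}

\maketitle

\section{Introduction}

In 1911 Einstein \cite{Einstein} proposed that no physical process distinguishes rest in a homogeneous gravitational field from uniform acceleration in the absence of gravity. Aichelburg \cite{Aichelburg} asked what remains of this principle if one insists on exact agreement in a static field of any strength. He found that the rate ratio of two static clocks can always be matched by two clocks in hyperbolic motion. Matching their accelerations as well, at all heights, leaves only flat spacetime, and a field of constant acceleration cannot be imitated by equally accelerated clocks. The local bending of light is reproduced, but the time delay of an echo only in part.

In these comparisons of clocks and echoes the motion in Minkowski space is prescribed: two observers accelerate uniformly along the line joining them. A negative result then leaves open whether some other motion would succeed. The aim of this paper is to remove that restriction and to treat any number of clocks. We assume the following:
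\begin{itemize}
\item The gravitational field is a smooth static metric in 3+1 dimensions. No field equation is imposed.
\item Clocks show proper time, light follows null geodesics, and gyroscopes are Fermi--Walker transported.
\item The observers in Minkowski space may follow arbitrary smooth timelike worldlines.
\end{itemize}

Several earlier results bear on this question. Coll, Ferrando and Morales \cite{Coll1,Coll2} showed that two stationary emitters exchange the same time signals in the Schwarzschild plane as in the Minkowski plane, and that in the latter these signals do not force uniform acceleration. Brown and Read \cite{Brown} stressed that a single redshift experiment needs no curvature for its explanation. Dahia and Felix da Silva \cite{Dahia} studied observers in Minkowski space who are given the accelerations of static observers. Synge's five-point detector \cite{Synge}, the five-clock arrangements of Myers and Madjid \cite{Myers} and the clock compass \cite{Compass} read off curvature from clocks, using expansions about flat spacetime. To our knowledge, an exact criterion which allows for all motions has not been given before.

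In Sec.~II we define what it means to simulate a set of clocks and prove our main result, a rigidity theorem with the resulting criterion. It resembles the Herglotz--Noether theorem (see \cite{Giulini}), but needs only three worldlines in place of a continuous body. Sec.~III treats clocks on one light ray, where a different argument is needed. In Sec.~IV we return to accelerometers, light bending and time delay. Two longer derivations are given in the Appendix.

\section{CLOCK RATES, FREQUENCIES AND DIRECTIONS}

Picture a number of observers, each with a clock, a lamp, a telescope and gyroscopes. They send light to one another and note when it arrives, with which frequency and from which direction. Can they conclude that they rest in a gravitational field and are not in a fleet of rockets?

With $c=G=1$ we write the static metric as
\begin{equation}
ds^2=N^2(-dt^2+\gamma),\qquad w=1/N,
\end{equation}
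where $N>0$ and the optical metric $\gamma$ do not depend on $t$. Light rays project onto geodesics of $\gamma$, with $t$ as arclength. For each pair $i,j$ of static clocks we choose one such geodesic, used in both directions, and call its length $d_{ij}>0$. For nearby clocks we take the shortest one.

Clock $i$ shows the time $N_it$, and a pulse leaving it at $t$ reaches clock $j$ at $t+d_{ij}$. Thus the frequency ratio is $\omega_j/\omega_i=N_i/N_j$ and the echo time is $2N_id_{ij}$. Clock $i$ sees clock $j$ in a direction $e_{ij}$. Since static observers do not rotate, this direction is fixed relative to gyroscopes. The angle between $e_{ij}$ and $e_{ik}$ is called $\theta^i_{jk}$.

A {\it simulation} of the clocks is a set of smooth future-directed worldlines $x_i(t)$, $t\in\mathbb R$, in Minkowski space with the following properties (a dot denotes $d/dt$):
\begin{itemize}
\item[(S1)] {\it Times and frequencies.} $\dot x_i\cdot\dot x_i=-N_i^2$, and $x_j(t+d_{ij})-x_i(t)$ is a nonzero future-directed null vector.
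\item[(S2)] {\it Angles.} At $x_i(t)$ the pulse from $j$ comes from the same direction $e_{ij}(t)$ in which the pulse to $j$ is sent. The angles between these directions are the $\theta^i_{jk}$.
\item[(S3)] {\it Gyroscopes.} Each $e_{ij}(t)$ is Fermi--Walker transported along $x_i$.
\end{itemize}
Nothing is required of the accelerations. We allow Minkowski space to have $n\ge3$ space dimensions, which strengthens the negative results. The physical case is $n=3$.

\subsection{Constant Acceleration}

The obvious candidates are observers at rest in a Rindler frame,
\begin{equation}
ds^2=-\kappa^2\rho^2dt^2+d\rho^2+d{\bf y}^2,\qquad N=\kappa\rho,\qquad |a|=\kappa w,
\end{equation}
where $a$ is the proper acceleration. As is well known (see e.g.\ \cite{Birsin}), the optical metric $(d\rho^2+d{\bf y}^2)/(\kappa\rho)^2$ is that of hyperbolic space of curvature $-\kappa^2$. The function $w=1/(\kappa\rho)$ satisfies $\nabla\nabla w=\kappa^2w\gamma$ and $|\nabla w|=\kappa w$, with derivatives and norms referring to $\gamma$. Hence $w''=\kappa^2w$ along every ray, where a prime is the derivative with respect to optical arclength.

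Single out any clock, labelled $0$, and let $\nu\in\mathbb R^n$ be the unit vector along its acceleration. For all distinct $i,j,k$ we then have
\begin{equation}\label{cos}
\cosh\kappa d_{jk}=\cosh\kappa d_{ij}\cosh\kappa d_{ik}-\sinh\kappa d_{ij}\sinh\kappa d_{ik}\cos\theta^i_{jk},
\end{equation}
and for all $j\ne0$
\begin{equation}\label{lapse}
w_j/w_0=\cosh\kappa d_{0j}-(\nu\cdot e_{0j})\sinh\kappa d_{0j}.
\end{equation}
The value $\kappa=0$ stands for an inertial frame. In this case (\ref{cos}) is to be read as the Euclidean law of cosines.

Conversely, suppose that the data of some static clocks satisfy (\ref{cos}) and (\ref{lapse}) for some $\kappa\ge0$ and some unit vector $\nu$, the $e_{0j}$ being regarded as vectors in $\mathbb R^3\subset\mathbb R^n$. Put observer $0$ at $\rho=N_0/\kappa$, with $\nu$ pointing upwards (for $\kappa=0$, anywhere in an inertial frame). Put observer $j$ at optical distance $d_{0j}$ in the direction $e_{0j}$. Then (\ref{lapse}) gives the right clock rates, (\ref{cos}) with $i=0$ gives the right distances $d_{jk}$, and the other cases of (\ref{cos}) give the right angles. So the two conditions are {\it sufficient} for a simulation.

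\subsection{Rigid Motion}

Could an irregular motion do better? We first show that keeping a partner in a fixed direction leaves an observer free to vary the acceleration only along the line of sight.

In any simulation, write the rays from observer 1 to observer 2 as
\begin{equation}\label{ray}
x_2(t+d_{12})-x_1(t)=\lambda k,\qquad \lambda>0,\qquad k\cdot k=0,\qquad k\cdot\dot x_1=-1.
\end{equation}
Quantities with index 1 are taken at $t$, those with index 2 at $t+d_{12}$. Differentiation gives
\begin{equation}\label{vel}
\dot x_2=\dot x_1+\dot\lambda k+\lambda\dot k,
\end{equation}
and so also $k\cdot\dot x_2=-1$. Put $b_i=-\dot k\cdot\dot x_i$ and $C=\dot k\cdot\dot k$. Squaring (\ref{vel}), and multiplying it by $\dot k$, we obtain
\begin{equation}\label{kin}
N_2^2-N_1^2=2\dot\lambda+2\lambda b_1-\lambda^2C,\qquad b_1-b_2=\lambda C .
\end{equation}
So far only (S1) has been used.

Let $e_i$ be the direction of propagation in the rest space of observer $i$, so that $k=w_i^2\dot x_i+w_ie_i$. By (S2), $e_1=e_{12}$ and $e_2=-e_{21}$. Split the proper acceleration as
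\begin{equation}
a_i=w_i^2\ddot x_i=\alpha_ie_i+H_i ,
\end{equation}
with $H_i$ orthogonal to $\dot x_i$ and $e_i$. Condition (S3) reads $\dot e_i=\alpha_i\dot x_i$, which yields $\dot k=H_i+N_i\alpha_ik$. Therefore $b_i=N_i\alpha_i$, $C=H_i\cdot H_i$ and
\begin{equation}\label{kdot}
\dot k=H_i+b_ik,\qquad \ddot x_i=N_i^2\dot k-b_i\dot x_i .
\end{equation}

Now differentiate (\ref{vel}) once more and insert (\ref{kdot}) and (\ref{vel}). Up to multiples of $k$,
\begin{equation}
\lambda\ddot k\equiv(b_1-b_2)\dot x_1+(N_2^2-N_1^2-\lambda b_2-2\dot\lambda)\dot k=\lambda C\dot x_1+\lambda b_1\dot k ,
\end{equation}
where the last step uses (\ref{kin}). Since $H_1=\dot k-b_1k$, it follows that $\dot H_1=C\dot x_1+mk$ for some function $m$. Multiply this by $\dot x_1$. The left side gives $-H_1\cdot\ddot x_1=-N_1^2C$ and the right side gives $-N_1^2C-m$. Hence $m=0$ and
\begin{equation}\label{H}
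\dot H_1=C\dot x_1,\qquad \dot C=2H_1\cdot\dot H_1=0 .
\end{equation}
Thus {\it the acceleration transverse to a line of sight is constant relative to the gyroscopes.} For $C>0$, eq.~(\ref{H}) also says that the observer stays at a fixed distance $C^{-1/2}$ from the fixed event $x_1-H_1/C$. This is a two-observer counterpart of the theorem of Foertsch, Hasse and Perlick \cite{Foertsch} that timelike surfaces in Minkowski space ruled by two families of light rays are planes or hyperboloids.

Suppose next that one observer, say $0$, sees two others in directions which are neither equal nor opposite. In the gyroscope frame the rate of change of $a_0$ must be parallel to both directions, so it vanishes. The same follows from a single line of sight if $|a_0|$ is constant, because then $\alpha_0^2=|a_0|^2-C$ is constant.

In both cases $x_0$ is a hyperbola or a straight line. That is, $x_0(t)=\Lambda_tx_0(0)$ for a one-parameter group $\Lambda_t$ of boosts or time translations, and Fermi--Walker transport along $x_0$ is the action of $\Lambda_t$. By (S2) and (S3) the group also carries the null lines sent to and received from any observer $j$ into one another. The event $x_j(t)$ is the intersection of the line sent at $t-d_{0j}$ with the line received at $t+d_{0j}$. These lines are distinct, since they contain timelike separated events. Hence $x_j(t)=\Lambda_tx_j(0)$ for every $j$.

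All observers therefore rest in one Rindler or inertial frame. The parameter $t$ on $x_j$ could still differ from the time of that frame by a constant. But light takes equal frame times in both directions, and equal parameter times by (S1), so these constants all agree. Together with Sec.~II\,A this proves:

\medskip\noindent{\bf Result 1.} {\it Suppose that one of the clocks sees two others in directions which are neither equal nor opposite. Then in every simulation, for any $n$, the observers rest in one Rindler or inertial frame. A simulation exists if and only if (\ref{cos}) and (\ref{lapse}) hold for some $\kappa\ge0$ and some unit vector $\nu\in\mathbb R^n$. For an arbitrary set of two or more clocks the same is true of those simulations in which at least one observer has an acceleration of constant magnitude.}

\subsection{Equivalence Principle}

We can now count how many clocks are needed to expose a field. For two clocks (\ref{cos}) is empty, and (\ref{lapse}) is solved by $\kappa=|\ln(N_1/N_0)|/d_{01}$ and $\nu=\pm e_{01}$.

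Suppose that every point has a neighborhood in which all triples can be simulated. In the Appendix, part i), we apply Result 1 to small thin triangles and find that $\gamma$ has constant curvature $-\kappa^2\le0$, with
\begin{equation}\label{model}
\nabla\nabla w=\kappa^2w\gamma,\qquad C_0:=\kappa^2w^2-|\nabla w|^2={\rm const.}\ge0 .
\end{equation}
If $\kappa=0$, then $w$ is constant and we have an inertial frame. If $\kappa>0$, the solutions of the first equation are locally the restrictions of linear functions to the hyperboloid model of hyperbolic space. For $C_0=0$ the linear function is given by a null vector, and we have a Rindler frame. For $C_0>0$ it is given by a timelike vector, so that $w=(\sqrt{C_0}/\kappa)\cosh\kappa\chi$, with $\chi$ the optical distance from a fixed point. With $R=C_0^{-1/2}\tanh\kappa\chi$ the metric becomes
\begin{equation}
ds^2=-\frac{\kappa^2}{C_0}(1-C_0R^2)dt^2+\frac{dR^2}{1-C_0R^2}+R^2d\Omega^2 ,
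\end{equation}
the static patch of de Sitter spacetime.

Conversely, in this patch (\ref{cos}) holds, and (\ref{lapse}) holds with $\nu$ replaced by $\nu_0=-\nabla w/(\kappa w)$, taken at clock $0$. This vector is too short, since $|\nu_0|^2=1-C_0/(\kappa w)^2<1$. For three clocks, however, only its projection onto a plane containing $e_{01}$ and $e_{02}$ matters. We may lengthen its normal component to obtain a unit vector in $\mathbb R^3$. So every triple can be simulated with $n=3$.

For four clocks choose $e_{01},e_{02},e_{03}$ orthonormal. The hypotenuse of a hyperbolic right triangle with given legs increases strictly with $\kappa$, so (\ref{cos}) forces any simulation to use the same $\kappa$. For $n=3$, eq.~(\ref{lapse}) then gives $\nu=\nu_0$, which is impossible. (For $n=4$ there is room for the missing component, and one recovers the embedding used by Deser and Levin \cite{Deser}.) We conclude:

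\medskip\noindent{\bf Result 2.} {\it (a) Any two static clocks can be simulated with $n=3$.

(b) All triples in a neighborhood of each point can be simulated if and only if the static spacetime is locally an inertial frame, a Rindler frame or a static patch of de Sitter spacetime. This holds for every $n\ge3$.

(c) All quadruples in a neighborhood of each point can be simulated with $n=3$ if and only if it is locally an inertial or a Rindler frame.}

\section{CLOCKS ON A LIGHT RAY}

The traditional arrangement, with clocks mounted above one another, is not covered by the first part of Result 1. We call a set of clocks a {\it tower} if they lie on one geodesic of $\gamma$, at arclengths $s_1<s_2<\dots$, and exchange light along it. The rays sweep out a surface with metric $N^2(-dt^2+ds^2)$ and curvature
\begin{equation}\label{K}
K=-(\ln N)''/N^2=ww''-w'^2 .
\end{equation}
For a radial line in a spherically symmetric field, $s$ is the tortoise coordinate and $K$ is the radial tidal field, positive for stretching.

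For a tower (\ref{cos}) holds for every $\kappa$, and $\nu\cdot e_{0j}$ may be given any value in $[-1,1]$, with opposite signs on the two sides of clock $0$. The sufficient condition (\ref{lapse}) thus becomes
\begin{equation}\label{tower}
w_j=c_+e^{\kappa s_j}+c_-e^{-\kappa s_j}\qquad\text{with}\quad\kappa,c_+,c_-\ge0 .
\end{equation}
When $\kappa c_+c_->0$, the Rindler observers sit on a semicircle and not on a vertical line.

It is essential that directions are part of the record. To see this, rescale $t$ so that all $N_j<1$, and let the observers whirl on small circles,
\[
x_j=(t,\,s_j,\,R_j\cos\Omega t,\,R_j\sin\Omega t),\qquad \Omega R_j=(1-N_j^2)^{1/2}.
\]
The travel times are constant, with squares between $d_{ij}^2$ and $d_{ij}^2+4/\Omega^2$, and the frequency ratios are exact. For large $\Omega$ the times and frequencies of any finite tower are imitated as accurately as we please.

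\subsection{Three Clocks}

Consider any simulation of a tower of three clocks. Let $k(t)$ and $l(t)$ be the wave vectors, normalized as in (\ref{ray}), of the upward and downward pulses at the middle observer $x=x_2$. By (S2) the pulses pass this observer without deflection, and wherever an upward and a downward pulse meet at observer $j$, their product is $-2w_j^2$. From (\ref{kdot}) and (\ref{H}) we have $\dot k=H+bk$ and $\dot H=C\dot x$, with $C\ge0$ constant.

Fix a time $v$ and put $g(u)=-k(u)\cdot l(v)$. Since $H(v)\cdot l(v)=0$,
\begin{equation}
\frac{dg}{du}-b(u)g=-C\,l(v)\cdot\bigl(x(u)-x(v)\bigr).
\end{equation}
The right side is $\ge0$ for $u>v$ and $\le0$ for $u<v$. So if $\beta$ is an integral of $b$, the function $e^{-\beta}g$ has its minimum at $u=v$:
\begin{equation}
g(u)\ge2w_2^2\,e^{\beta(u)-\beta(v)} .
\end{equation}
For $u=v+2d_{12}$ the two pulses meet at observer 1, and for $u=v-2d_{23}$ they meet at observer 3. Hence, for all $t$,
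\begin{equation}
\beta(t+2d_{12})-\beta(t)\le2\ln\frac{N_2}{N_1},\qquad
\beta(t+2d_{23})-\beta(t)\ge2\ln\frac{N_3}{N_2}.
\end{equation}
Integrate the first inequality over $0\le t\le2d_{23}$ and the second over $0\le t\le2d_{12}$. The two left sides are then equal, both being $I(2d_{13})-I(2d_{12})-I(2d_{23})$ with $I(t)=\int_0^t\beta$. The unknown motion drops out, and
\begin{equation}\label{concave}
\frac{\ln(N_2/N_1)}{d_{12}}\ge\frac{\ln(N_3/N_2)}{d_{23}} .
\end{equation}

Conversely, assume (\ref{concave}). For $\kappa\ge\kappa_0=|\ln(w_3/w_1)|/d_{13}$, the function $y=c_+e^{\kappa s}+c_-e^{-\kappa s}$ with $y(s_1)=w_1$ and $y(s_3)=w_3$ has $c_\pm\ge0$. At the middle clock
\begin{equation}
y(s_2)=\frac{w_1\sinh\kappa d_{23}+w_3\sinh\kappa d_{12}}{\sinh\kappa d_{13}} .
\end{equation}
This tends to $0$ as $\kappa\to\infty$. At $\kappa_0$ it equals $w_1^{d_{23}/d_{13}}w_3^{d_{12}/d_{13}}$ (as a limit if $\kappa_0=0$), which is at least $w_2$ by (\ref{concave}). So (\ref{tower}) holds for some $\kappa$.

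Finally, by (\ref{K}) the difference of the two sides of (\ref{concave}) is $\int KN^2h\,ds$. Here $h$ is the piecewise linear function on $[s_1,s_3]$ with values $0,1,0$ at $s_1,s_2,s_3$.

\medskip\noindent{\bf Result 3.} {\it A tower of three clocks, with arbitrary spacing, can be simulated if and only if (\ref{concave}) holds, that is, if and only if $\int KN^2h\,ds\ge0$. In that case Rindler or inertial observers in 3+1 dimensions suffice.}

\subsection{Four Clocks}

Let the clocks now be equally spaced, $s_j=jd$. Pulses which leave an interior clock upwards and downwards return to it at the same event, and so form a closed null quadrilateral. In the Appendix, part ii), we deduce from this, using only (S1) and (S2), that
\begin{equation}\label{D}
D_j=w_{j-1}w_{j+1}-w_j^2\quad\text{is nonnegative and independent of }j .
\end{equation}
The equality $D_j=D_{j+1}$ says that $(w_{j-1}+w_{j+1})/w_j$ does not depend on $j$. Since $D_j\ge0$, this ratio is at least 2, and we write it as $2\cosh\kappa d$.

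If $\kappa=0$, then $w_j$ is linear in $j$, and $D_j\ge0$ makes it constant. If $\kappa>0$, then $w_j=c_+e^{\kappa s_j}+c_-e^{-\kappa s_j}$ with $4c_+c_-\sinh^2\kappa d=D_j\ge0$. As $w_j>0$, both coefficients are nonnegative.

\medskip\noindent{\bf Result 4.} {\it An equally spaced tower of three or more clocks can be simulated if and only if (\ref{tower}) holds. The condition remains necessary if the observers have no gyroscopes, that is, if (S3) is dropped.}

\subsection{Uniform Field and Schwarzschild Spacetime}

The field of constant acceleration considered in \cite{Aichelburg} has the metric $-e^{2gz}dt^2+dz^2$, for which $K=-g^2<0$. By Result 3, no three clocks above one another in this field can be simulated by any motion.

On a radial line in the Schwarzschild spacetime, $N^2=1-2M/r$ and $d/ds=N^2d/dr$, so that
\begin{equation}
K=\frac{2M}{r^3},\qquad \frac{w''}{w}=\frac{2M}{r^3}-\frac{3M^2}{r^4}.
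\end{equation}
Since $K>0$, {\it any three radial clocks can be simulated exactly}, however far apart and however close to the horizon.

For four clocks, suppose that $w$ agreed at four points with a function $y$ of the form (\ref{tower}). Applying Rolle's theorem twice, with factors $e^{\mp\kappa s}$, shows that
\begin{equation}\label{rolle}
(d/ds+\kappa)(d/ds-\kappa)(w-y)=w''-\kappa^2w
\end{equation}
would have two zeros. But $w''/w$ is strictly decreasing for $r>2M$, its $r$-derivative being $-6M(r-2M)/r^5$. Hence (\ref{tower}) fails for any four radial clocks. By Result 4, {\it four equally spaced radial clocks cannot be simulated by any motion}. For other spacings, Result 1 excludes every simulation in which even one observer has an acceleration of constant magnitude.

\section{LOCAL BENDING AND TIME DELAY}

Where has the curvature gone when three Schwarzschild clocks are simulated? Rindler observers obeying (\ref{tower}) have total acceleration $\kappa y$, of which $-y'/y$ times $y$, that is $-y'$, is along the ray. The transverse part therefore satisfies $|H|^2=\kappa^2y^2-y'^2=4\kappa^2c_+c_-$. The ray is a semicircle of radius $1/(\kappa\min y)=1/|H|$, in agreement with the rule of \cite{Aichelburg} that local bending equals transverse acceleration.

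Now let the three clocks approach a common point. By Rolle's theorem, $y'=w'$ at an intermediate point, and by (\ref{rolle}) $\kappa^2=w''/w$ at another. In the limit the acceleration along the ray is the true one, and
\begin{equation}
|H|^2=ww''-w'^2=K,\qquad |a|^2_{\rm Minkowski}=|a|^2_{\rm gravity}+\frac{2M}{r^3}.
\end{equation}
The tidal field reappears as the square of the local bending. The relation has the same form as that found by Deser and Levin \cite{Deser} for de Sitter spacetime. At the surface of the Earth $|H|$ would be about $5\times10^5\,{\rm m/s^2}$.

An accelerometer would of course notice this. If we demand that accelerometers also show their true, constant readings, then Result 1 applies even to two clocks, and $N_i|a_i|=\kappa$ is the same for both. Equal accelerations and different rates are thus incompatible. Moreover, on a vertical line $N|a|=|(\ln N)'|$, so agreement at all heights forces $K=0$. These are the two negative conclusions of \cite{Aichelburg} on clock rates, here obtained for all motions obeying (S1)--(S3).

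The conclusion on the time delay, in contrast, depends on placing the mirror along the acceleration. Take two radial clocks in the Schwarzschild field, with $N_1<N_2$, optical distance $d$ and proper distance $\Delta l=\int N\,ds$. Every $\kappa\ge\kappa_0=d^{-1}\ln(N_2/N_1)$ gives a simulation. In the Rindler half-space $\cosh\kappa d=1+\ell^2/(2\rho_1\rho_2)$, where $\ell$ is the proper distance of the observers. Hence
\begin{equation}
\ell(\kappa)=\frac{2\sqrt{N_1N_2}}{\kappa}\sinh\frac{\kappa d}{2},
\end{equation}
which increases strictly and without bound. The value $\kappa_0$ is the vertical arrangement, and there
\[
\ell(\kappa_0)=\int_{s_1}^{s_2}N_1e^{\kappa_0(s-s_1)}ds<\Delta l ,
\]
because $\ln N$ is strictly concave. So exactly one $\kappa$ gives $\ell=\Delta l$. For this tilted arrangement the redshift, both echo times and the proper distance all have their exact Schwarzschild values.

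\section{CONCLUSION}

We have asked when the light signals exchanged by static clocks can be reproduced exactly by observers in Minkowski space, with no restriction on their motion or on the strength of the field.

i) Unless the clocks lie on one ray, only Rindler and inertial observers can succeed, and they do so precisely when (\ref{cos}) and (\ref{lapse}) hold.

ii) Two clocks never reveal the field. Three suitably placed clocks reveal every static field which is not locally flat or de Sitter. In 3+1 dimensions four clocks reveal de Sitter spacetime as well.

iii) For three clocks on one ray the sign of the mean tidal field decides. The uniform field is revealed by three such clocks. The Schwarzschild field is hidden from any three radial clocks and revealed by four equally spaced ones.

iv) Redshift and radial time delay in the Schwarzschild field can be matched together, at the correct proper distance.

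One case is not decided here: for towers of four or more unequally spaced clocks, we have not shown that (\ref{tower}) is necessary when all accelerations are allowed to vary. Also, our positive results concern the record (S1)--(S3) and not all physical processes. Within these limits, the EP holds exactly in some curved spacetimes, provided the accelerated laboratory need not be a copy of the one at rest.

\section{APPENDIX}

i) We derive (\ref{model}). Fix a point and orthonormal vectors $e,X$ there. Put clock $0$ at the point, and clocks $1$ and $2$ at optical distance $\epsilon$ in the directions
\[
e\qquad\text{and}\qquad f=-e\cos\phi+X\sin\phi,\qquad \phi=\epsilon^2 .
\]
By Result 1 there are $\kappa_\epsilon$ and $\nu_\epsilon$ satisfying (\ref{cos}) and (\ref{lapse}). We have $|e+f|\le\phi$. Adding the two equations (\ref{lapse}) and expanding $w$ gives
\begin{equation}\label{sum}
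2\cosh\kappa_\epsilon\epsilon-\nu_\epsilon\cdot(e+f)\sinh\kappa_\epsilon\epsilon
=2+\epsilon^2\,\frac{\nabla\nabla w(e,e)}{w}+O(\epsilon^3).
\end{equation}
The left side is at least $(2-\phi)\cosh\kappa_\epsilon\epsilon$, so $\kappa_\epsilon$ stays bounded as $\epsilon\to0$. Then (\ref{sum}) shows that $\kappa_\epsilon^2\to\nabla\nabla w(e,e)/w$. The first order of (\ref{lapse}) for $j=1$ gives $|\nabla_ew|\le w\lim\kappa_\epsilon$.

Next, for independent $\epsilon$ and $\phi$, the standard expansion of the distance in normal coordinates is
\begin{equation}\label{dist}
d_{12}^2=2\epsilon^2(1+\cos\phi)-\tfrac13{\cal K}(e,X)\,\epsilon^4\sin^2\phi+O(\epsilon^5\phi^2),
\end{equation}
where $\cal K$ is the sectional curvature of $\gamma$. The factor $\phi^2$ in the remainder arises as follows. The remainder is smooth and of fifth order in $\epsilon$. At $\phi=0$ it vanishes together with its $\phi$-derivative, because $d_{12}$ takes its maximum $2\epsilon$ there.

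By (\ref{cos}), the same expansion holds with $-\kappa_\epsilon^2$ in place of $\cal K$, uniformly since $\kappa_\epsilon$ is bounded. Comparing the two gives ${\cal K}=-\kappa_\epsilon^2+O(\epsilon)$, and so
\begin{equation}
{\cal K}(e,X)=-\nabla\nabla w(e,e)/w\le0
\end{equation}
for all orthonormal $e,X$. The left side is symmetric in $e$ and $X$. Hence all eigenvalues of $\nabla\nabla w$ agree, and at each point $\nabla\nabla w=\kappa^2w\gamma$ and ${\cal K}=-\kappa^2$ for all planes. By Schur's lemma $\kappa$ is constant. Differentiation shows that $C_0$ is constant, and $|\nabla_ew|\le\kappa w$ gives $C_0\ge0$.

\medskip
ii) We derive (\ref{D}) from (S1) and (S2). At each event on the worldline of observer $j$ there is an upward wave vector $k$ and a downward one $l$, with
\begin{equation}\label{kl}
\dot x_j=\tfrac12N_j^2(k+l),\qquad k\cdot l=-2w_j^2 .
\end{equation}
For an interior observer $j$ consider the events $P=x_j(t-d)$, $F=x_j(t+d)$, $L=x_{j-1}(t)$ and $U=x_{j+1}(t)$. Let $k_-,l_-$ be the wave vectors at $P$, and $k_+,l_+$ those at $F$. The sides of the quadrilateral are
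\begin{equation}
L-P=p\,l_-,\qquad F-L=\tilde p\,k_+,\qquad U-P=q\,k_-,\qquad F-U=\tilde q\,l_+ ,
\end{equation}
with positive coefficients. By (\ref{kl}) at the four corners, its diagonals satisfy
\begin{align}
T^2&:=-(F-P)^2=4p\tilde p\,w_{j-1}^2=4q\tilde q\,w_{j+1}^2,\nonumber\\
S^2&:=(U-L)^2=4pq\,w_j^2=4\tilde p\tilde q\,w_j^2 .\label{TS}
\end{align}
Multiplying the two expressions in each line gives $T^2/S^2=w_{j-1}w_{j+1}/w_j^2$.

In any quadrilateral the squares of the sides add up to the squares of the diagonals plus $(U+L-P-F)^2$. Here the sides are null, and $U+L-P-F=p\,l_--\tilde q\,l_+=q\,k_--\tilde p\,k_+$. Hence
\begin{equation}\label{Z}
T^2-S^2=-2p\tilde q\;l_-\cdot l_+=-2\tilde pq\;k_-\cdot k_+\ge0,
\end{equation}
which proves $D_j\ge0$.

Now shift the whole figure in $t$. Differentiating $U-P=qk_-$ and using (\ref{kl}), we find that $q\dot k_-$ differs from $\frac12(N_{j+1}^2l_+-N_j^2l_-)$ by a multiple of $k_-$. Since $k_-\cdot\dot k_-=0$, the two vectors have the same square. With (\ref{Z}) and (\ref{TS}) this gives
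\begin{equation}
\dot k_-\cdot\dot k_-=\frac{N_j^2N_{j+1}^2(T^2-S^2)}{4(pq)(q\tilde q)}=\frac{4(T^2-S^2)}{S^2T^2}=\frac{4D_j}{w_j^2T^2}.
\end{equation}
The expression $4(T^2-S^2)/(S^2T^2)$ is unchanged under the exchanges $P\leftrightarrow F$ and $L\leftrightarrow U$. So all four sides have the same value of the quantity $C$ in (\ref{kin}), and
\begin{equation}\label{prod}
Cp\tilde p=D_jN_{j-1}^2N_j^2,\qquad Cq\tilde q=D_jN_j^2N_{j+1}^2 .
\end{equation}

It remains to compare two neighboring interior clocks, say 2 and 3. Follow a pulse bouncing between them. Let $\lambda_m$ and $\mu_m$ be the coefficients of its upward and downward legs, in the order $\lambda_0,\mu_0,\lambda_1,\mu_1,\dots$ Two successive legs always belong to one quadrilateral, so all legs have the same $C=C(t)$. By (\ref{prod}),
\begin{equation}\label{E}
C\lambda_m\mu_m=E_2,\qquad C\mu_{m-1}\lambda_m=E_3,\qquad E_j=D_jN_2^2N_3^2 .
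\end{equation}
If $C$ vanishes for some $t$, then $D_2=D_3=0$ and we are done. Otherwise $C$, $E_2$ and $E_3$ are positive, and with $\sigma=E_2/E_3$
\[
\mu_m=\sigma^m\mu_0,\qquad \lambda_m=\sigma^{-m}\lambda_0 .
\]

At each event put $b=-\dot k\cdot\dot x$. As $k\cdot l$ is constant, (\ref{kl}) gives $-\dot l\cdot\dot x=-b$. With $\Delta=(N_3^2-N_2^2)/2$, eq.~(\ref{kin}) for an upward and for a downward leg reads
\begin{align}
\dot\lambda/\lambda&=\Delta/\lambda-b_2+\lambda C/2=\Delta/\lambda-b_3-\lambda C/2,\nonumber\\
\dot\mu/\mu&=-\Delta/\mu+b_3+\mu C/2=-\Delta/\mu+b_2-\mu C/2 ,
\end{align}
where $b_2$ and $b_3$ are taken at the ends of the leg in question. Add these equations for two successive legs, using the forms which contain $b$ at their common end. Then $b$ cancels, and by (\ref{E}) the left sides add up to $-\dot C/C$. Thus, for all $m\ge1$,
\begin{equation}
-\frac{\dot C}{C^2}=(\mu_m-\lambda_m)\Bigl(\frac{\Delta}{E_2}+\frac12\Bigr)=(\mu_{m-1}-\lambda_m)\Bigl(\frac{\Delta}{E_3}-\frac12\Bigr).
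\end{equation}
The two factors containing $\Delta$ cannot both vanish, since this would need $\Delta<0$ and $\Delta>0$. So one of the sequences $\mu_m-\lambda_m$ and $\mu_{m-1}-\lambda_m$ is constant. For $\sigma\ne1$ both are strictly monotonic. Hence $\sigma=1$, that is, $D_2=D_3$.

\end{document}
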